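\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newcommand{\sss}{\par\medskip\noindent\refstepcounter{equation}{\bfseries(\theequation)}\ }

\newcommand{\LL}{\mathbb{L}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cW}{\mathscr{W}}
\newcommand{\cX}{\mathscr{X}}
\newcommand{\cY}{\mathscr{Y}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\length}{length}
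\DeclareMathOperator{\tr}{tr}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\tame}{\mathrm{tame}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\qc}{\mathrm{qc}}

\begin{document}
\title[Motivic zeta functions of semi-abelian varieties]
{A short proof of the Halle--Nicaise theorem on motivic zeta
functions of semi-abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Halle and Nicaise proved that the motivic zeta function of a tamely
ramified semi-abelian variety, or of the Jacobian of a curve of index
one, is rational with a single pole, and they determined the position
and the order of this pole. We give a short proof of their theorem.
Linear algebra on Tate modules, valid for every semi-abelian variety,
reduces it to two finiteness conditions. These are checked directly
in both cases, without rigid or logarithmic geometry, explicit
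resolutions, or reduction to characteristic zero.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation and background}
Let $K$ be a complete discretely valued field whose residue field $k$
is algebraically closed, of characteristic exponent $p$, and let $G$
be a semi-abelian $K$-variety. For each $d$ in the set $\N'$ of
positive integers prime to $p$, the field $K$ has one extension $K(d)$
of degree $d$, and $G\times_K K(d)$ has a quasi-compact N\'eron model
$\cG^{\qc}(d)$. In general these models are not base changes of one
another. To record how they vary, Halle and Nicaise introduced in
\cite{HN11} the \emph{motivic zeta function}
$$Z_G(T)=\sum_{d\in\N'}[\cG^{\qc}(d)_k]\,\LL^{\ord_G(d)}\,T^d
\quad\in K_0(\Var_k)[[T]].$$
Here $\LL$ is the class of the affine line in the Grothendieck ring of
$k$-varieties, and $\ord_G(d)$ measures the growth of the Lie algebra
of the N\'eron model.

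The principal result of their monograph \cite{HN16} applies when $G$
is tamely ramified, and when $G$ is the Jacobian of a curve of index
one. It says that $Z_G(T)$ is rational, and that $Z_G(\LL^{-s})$ has a
single pole. This pole lies at the tame base change conductor of $G$,
and its order exceeds by one the tame potential toric rank of the
abelian part of $G$. Our aim is a simpler proof of this result, which
is stated in full as Theorem \ref{thm-main}.

\subsection{Earlier work}
The proof in \cite{HN16} builds on the case of tamely ramified abelian
varieties \cite{HN10,HN11} and follows a separate route for each of
the two classes. For semi-abelian varieties, it constructs a rigid
uniformization and develops the theory of component groups of sheaves
on the smooth rigid site. For Jacobians, it resolves the singularities
created by base change explicitly, extends the computation of Galois
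actions in \cite{Ha10}, and then passes to residue characteristic zero
by a theorem of Winters.

The part of the argument that concerns $\ord_G$ for Jacobians has
since been made more direct: by Eriksson, Halle and Nicaise using
logarithmic geometry and intersection theory \cite{EHN15,EHN24}, and
by Kaya, Maex and Waeterschoot using weights of canonical forms
\cite{KMW23}. These are the closest predecessors of our Section
\ref{sec-order}. Rationality has also been proved for other classes of
groups, by Overkamp \cite{Ov17} and by Overkamp and Vanni \cite{OV26}.

\subsection{A guiding principle}
The theorem needs only the \emph{existence} of an integer $N$ such
that the coefficients of $Z_G(T)$ behave regularly on the residue
classes modulo $N$. Much of the work in \cite{HN16} is organized
around a particular modulus, the stabilization index. We allow $N$ to
be much larger, and accordingly we do not recover the finer results on
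that index.

Once $N$ is free, the identity component and the prime-to-$p$ torsion
of the component group are controlled, for every $G$, by the
factorization
$$\tau^m-1=(1+\tau+\cdots+\tau^{m-1})(\tau-1)$$
on the tame Tate modules. Two things remain to be checked: that a
fixed open subgroup of tame inertia acts trivially on the $p$-parts of
all the component groups, and that a certain family of lattices in
$\Lie G$ is a step function with rational steps. Neither requires us
to compute these groups or lattices.

The tools are classical. The description of component groups by Tate
modules is Grothendieck's \cite[IX.11]{SGA7}. It was exploited in
\cite{Ed95}, stated for semi-abelian varieties in \cite[4.4]{HN10},
and used in \cite{HN16} to prove a trace formula. The use of Weil
restriction and its trace map comes from \cite{Ed92,ELL96,HN10}. The
decomposition of a cyclic cover into eigensheaves is as in
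\cite[\S3]{EV92}, and the norm and trace arguments for quotient
singularities are standard. The final summation over residue classes
follows \cite{HN11}. Our contribution is to show that these tools
suffice.

\subsection{Overview}
Section \ref{sec-prelim} states the foundational results that we quote
and proves two auxiliary statements. Section \ref{sec-comp} determines
the behaviour of $[\cG^{\qc}(d)_k]$, and Section \ref{sec-order} that
of $\ord_G(d)$. The theorem is proved in Section \ref{sec-zeta}. No
result of \cite{HN16} is used, and \cite{HN10,HN11} are invoked only
to set up the definitions.

\subsection{Notation}
Let $R$ be the valuation ring of $K$ and $\pi$ a uniformizer. In a
separable closure $K^s$ we choose compatible roots $\pi^{1/d}$ for
$d\in\N'$. Thus $K(d)=K(\pi^{1/d})$, with valuation ring
$R(d)=R[\pi^{1/d}]$. Let $K^t$ be the union of the $K(d)$, put
$P=\Gal(K^s/K^t)$, and fix a topological generator $\sigma$ of
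$\Gal(K^t/K)$. Then $\sigma^d$ topologically generates
$\Gal(K^t/K(d))$. We abbreviate $X\times_K K(d)$ to $X(d)$.

For an abelian group $H$ and a prime $q$, the $q$-primary torsion
subgroup of $H$ is written $H_q$. If $p=1$ we set $H_p=0$. The letter
$\ell$ stands for a prime other than $p$, and $T_\ell$ and $V_\ell$
are the integral and rational Tate modules.

Throughout, $G$ is a semi-abelian $K$-variety of dimension $g$, with
toric part $G_{\tor}$ and abelian part $A=G_{\ab}$. By a
\emph{Jacobian} we mean the Jacobian of a smooth, projective,
geometrically connected $K$-curve $C$ of index one.

\section{Preliminaries}\label{sec-prelim}

\subsection{N\'eron models}
\sss\label{sss-neron} Let $\cG(d)$ be the N\'eron $lft$-model of
$G(d)$ \cite[10.2.2]{BLR90}, and write $\cG=\cG(1)$. The component
group
$$\Phi(G(d))=G(K(d))/\cG(d)^o(R(d))$$
is finitely generated \cite[3.5]{HN11}, and $\sigma$ acts on it. The
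model $\cG^{\qc}(d)$ is the open subgroup scheme of $\cG(d)$ whose
special fiber consists of the torsion components.

Let $S(d)$ be the quotient of $\cG(d)^o_k$ by its largest smooth
connected unipotent subgroup. It is a semi-abelian $k$-variety, and
the dimension of its toric part is the \emph{toric rank} $t(G(d))$. We
put $t_{\tame}(A)=\max_{d\in\N'}t(A(d))$. Since
$\cG(d)^o_k\to S(d)$ is a tower of $\mathbb{G}_a$-torsors, we have
\begin{equation}\label{eq-class}
[\cG^{\qc}(d)_k]=|\Phi(G(d))_{\tors}|\cdot\LL^{g-\dim S(d)}\,[S(d)].
\end{equation}

\sss\label{sss-hensel} Multiplication by $\ell$ is \'etale and
surjective on $\cG(d)^o$, and bijective on commutative unipotent
$k$-groups. By Hensel's lemma, $\cG(d)^o(R(d))$ is therefore
$\ell$-divisible, and reduction identifies its $\ell$-primary torsion
with $S(d)(k)_\ell$.

\sss\label{sss-split} Let $\cA$ be the N\'eron model of $A$. If
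$G_{\tor}$ is split of dimension $r$, then the identity components
form an exact sequence of smooth $R$-group schemes
$$0\to\mathbb{G}^r_{m,R}\to\cG^o\to\cA^o\to0.$$
This is how $\cG^o$ is constructed in the proof of
\cite[10.1.7]{BLR90}. The sequence remains exact on $R$-points, as $R$
is strictly henselian.

\sss\label{sss-sga} We use the following theorems of Grothendieck
\cite[IX]{SGA7}.
\begin{enumerate}
\item[(a)] (\emph{Semi-stable reduction}; 3.3, 3.5, 3.6.) The abelian
variety $A$ acquires semi-abelian reduction over a finite Galois
extension of $K$. If $A$ has semi-abelian reduction, then
$(\gamma-1)^2=0$ on $V_\ell A$ for all $\gamma\in\Gal(K^s/K)$, and the
formation of $\cA^o$ commutes with finite separable extensions of $K$.
\item[(b)] (\emph{Orthogonality}; 2.4.) For any $A$, the toric rank
$t(A)$ is the dimension of the space of Galois invariant vectors in
$V_\ell A$ on which all Galois invariant linear forms vanish.
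\item[(c)] (\emph{Monodromy pairing}; 11.5.) If $A$ has semi-abelian
reduction, then $\Phi(A)$ is canonically a quotient of $\Hom(X,\Z)$,
where $X$ is the character group of the toric part of $\cA^o_k$.
\end{enumerate}

\sss\label{sss-L} We fix a finite Galois extension $L/K$ over which
$G_{\tor}$ splits and $A$ has semi-abelian reduction. By
\eqref{sss-split} and \eqref{sss-sga}(a), the formation of the
identity component of the N\'eron $lft$-model of $G\times_K L$
commutes with finite separable extensions of $L$. One calls $G$
\emph{tamely ramified} if $L$ can be taken of the form $K(e)$ with
$e\in\N'$; see \cite[4.1]{HN10} for equivalent formulations. One says
that $G$ has \emph{potential good reduction} if $A$ has, that is, if
$t(A\times_K L)=0$.

\subsection{The trace map}
If $a$ divides $d\in\N'$, the N\'eron mapping property gives a base
change morphism $\cG(a)\times_{R(a)}R(d)\to\cG(d)$. The maps below are
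induced by it.

\begin{prop}\label{prop-trace}
Let $a$ be a divisor of $d\in\N'$.
\begin{enumerate}
\item The map $\Phi(G(a))_p\to\Phi(G(d))_p$ is an isomorphism onto the
subgroup of $\sigma^a$-invariant elements.
\item The kernel of $S(a)\to S(d)$ is killed by $d/a$.
\item We have $\Lie\cG(a)=\Lie\cG(d)\cap\Lie G(a)$ inside $\Lie G(d)$.
\end{enumerate}
\end{prop}
\begin{proof}
We may assume that $a=1$. The Weil restriction $\cW$ of $\cG(d)^o$
from $R(d)$ to $R$ is a smooth group scheme
\cite[6.4.1, 7.6.4, 7.6.5]{BLR90}, with
$$\cW(R)=\cG(d)^o(R(d)),\qquad\Lie\cW=\Lie\cG(d).$$
Filtering $R(d)/(\pi)$ by the powers of its maximal ideal shows that
$\cW_k$ is an extension of $\cG(d)^o_k$ by a smooth connected
unipotent group \cite[\S5]{Ed92}. Hence $\cW_k$ is connected, with
semi-abelian quotient $S(d)$.

The base change morphism corresponds to a homomorphism
$\iota:\cG^o\to\cW$. The sum of the Galois conjugates defines a
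homomorphism $\cW_K\to G$. By the N\'eron mapping property and the
connectedness of $\cW_k$, it extends to $\tr:\cW\to\cG^o$, and
$\tr\circ\,\iota=d$. Passing to semi-abelian quotients of the special
fibers gives (2). If $v\in\Lie\cW\cap\Lie G$, then $dv=\tr(v)$ lies in
$\Lie\cG$. This gives (3), since $d$ is a unit in $R$.

Finally, $\iota$ and $\tr$ induce maps between $\Phi(G)$ and
$\Phi(G(d))$, whose composites are $d$ and
$1+\sigma+\cdots+\sigma^{d-1}$. The latter equals $d$ on invariant
elements. As $d$ is invertible on $p$-groups, (1) follows.
\end{proof}

\subsection{Models of curves}
\sss\label{sss-raynaud} Suppose that $G$ is the Jacobian of $C$. Since
$C(d)$ has index one, every point of $G(K(d))$ is the class of a
divisor on $C(d)$, and Raynaud's theorem \cite[9.5.4]{BLR90} gives
$\cG(d)^o=\Pic^0_{\cX/R(d)}$ for every regular proper $R(d)$-model
$\cX$ of $C(d)$. We need two consequences \cite[8.4.1, 9.2.13]{BLR90}.
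\begin{enumerate}
\item[(a)] Restriction to the generic fiber identifies
$H^1(\cX,\cO_{\cX})$ with the lattice $\Lie\cG(d)$ in
$\Lie G(d)=H^1(C,\cO_C)\otimes_K K(d)$.
\item[(b)] A line bundle on $\cX$ of degree zero on every component of
$\cX_k$ defines a point of $\cG(d)^o(R(d))$.
\end{enumerate}

\sss\label{sss-model} We fix a regular proper $R$-model $\cC$ of $C$
whose special fiber $\cC_k=\sum_iN_iE_i$ has strict normal crossings.
Let $F$ be the function field of $C$. Then $F(d)=F(\pi^{1/d})$ is
cyclic of degree $d$ over $F$, with group generated by $\sigma$. Let
$\cC_d$ be the normalization of $\cC$ in $F(d)$, and let
$\rho:\cX\to\cC_d$ be any resolution of singularities. For the
existence of $\cC$ and $\cX$, see \cite[\S8.3, \S9.2]{Liu02}.

We also use that two-dimensional regular rings have rational
singularities: if $\cY$ is normal, and proper and birational over the
spectrum of such a ring, then $H^1(\cY,\cO_{\cY})=0$
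\cite[1.2]{Lip69}.

\begin{lemma}\label{lemma-curves}
Let $d\in\N'$.
\begin{enumerate}
\item Each component of $(\cC_d)_k$ over $E_i$ is stable under
$\sigma^{N_i}$.
\item For every Weil divisor $D$ on $\cC_d$, the divisor $d^2D$ is
Cartier.
\item The map $H^1(\cC_d,\cO_{\cC_d})\to H^1(\cX,\cO_{\cX})$ is an
isomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
The components over $E_i$ are permuted cyclically by $\sigma$. If $r$
is their number and $\varepsilon$ their ramification index, then
$r\varepsilon$ divides $d$. Moreover $d$ divides $\varepsilon N_i$,
because $\pi$ is a $d$-th power in $F(d)$. So $r$ divides $N_i$, which
proves (1).

Statements (2) and (3) will follow from one local construction. Let
$\cO$ be the local ring of $\cC$ at a closed point, and let $B$ be its
integral closure in $F(d)$. Write $\pi=uy^\alpha z^\beta$, with $u$ a
unit, $(y,z)$ a regular system of parameters, and $\alpha,\beta\geq0$.
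The finite flat $\cO$-algebra
$$\cO[Y,Z,U]/(Y^d-y,\;Z^d-z,\;U^d-u)$$
is regular. Indeed, adjoining $Y$ and $Z$ gives a two-dimensional
local ring with maximal ideal $(Y,Z)$, and adjoining $U$ is \'etale.
The algebra is thus a product of regular semi-local domains; let $B'$
be one of them. Its fraction field $F'$ is a Kummer extension of $F$
of degree dividing $d^3$, and it contains the $d$-th root
$UY^\alpha Z^\beta$ of $\pi$. We obtain a finite extension
$B\subset B'$ whose generic degree $n$ divides $d^2$.

The ring $B'$ is factorial, so the pullback of $D$ to $\Spec B'$ is
the divisor of a function. The norm of this function has divisor $nD$
on $\Spec B$. This proves (2).

Put $\cY=\cX\times_{\cC}\Spec\cO$, and let $\cY'$ be the normalization
of $\cY$ in $F'$. Then $\cY'$ is proper and birational over
$\Spec B'$, so $H^1(\cY',\cO_{\cY'})=0$. Since $n$ is invertible in
$R$, the map $\frac1n\mathrm{Tr}_{F'/F(d)}$ makes $\cO_{\cY}$ a direct
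summand of the direct image of $\cO_{\cY'}$. Hence
$H^1(\cY,\cO_{\cY})=0$. It follows that $R^1\rho_*\cO_{\cX}=0$. As
$\rho_*\cO_{\cX}=\cO_{\cC_d}$ by normality, we get (3).
\end{proof}

\section{N\'eron component groups and identity components}
\label{sec-comp}
In this section we compare the classes $[\cG^{\qc}(d)_k]$ for varying
$d$. The outcome is Corollary \ref{cor-class}. A hypothesis on $G$ is
needed only for the $p$-part of the component group.

\subsection{The prime-to-$p$ part}
\sss Fix $\ell$, and put $M=(T_\ell G)^P$ and $V=(V_\ell G)^P$. Define
$V_{\tor}$ and $V_{\ab}$ in the same way from $G_{\tor}$ and $A$. The
pro-$p$ group $P$ acts on $T_\ell G$ through a finite group of order
prime to $\ell$, so taking $P$-invariants is exact. Thus
$G(K^t)_\ell=V/M$, and we have an exact sequence
\begin{equation}\label{eq-tate}
0\to V_{\tor}\to V\to V_{\ab}\to0.
\end{equation}

\begin{lemma}[Grothendieck]\label{lemma-torsion}
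For every $d\in\N'$ there are isomorphisms
$$S(d)(k)_\ell\cong V^{\sigma^d}/M^{\sigma^d},\qquad
\Phi(G(d))_\ell\cong\bigl(M/(\sigma^d-1)M\bigr)_{\tors}.$$
The first is compatible with the maps $S(a)\to S(d)$ for $a\mid d$.
\end{lemma}
\begin{proof}
The group $H=G(K(d))_\ell=(V/M)^{\sigma^d}$ sits in two exact
sequences:
\begin{gather*}
0\to S(d)(k)_\ell\to H\to\Phi(G(d))_\ell\to0,\\
0\to V^{\sigma^d}/M^{\sigma^d}\to H\to
\bigl(M/(\sigma^d-1)M\bigr)_{\tors}\to0.
\end{gather*}
The first comes from \eqref{sss-hensel}, and the second from the Snake
Lemma for $\sigma^d-1$ on $0\to M\to V\to V/M\to0$. In each, the
subgroup is divisible and the quotient is finite. So both subgroups
are the maximal divisible subgroup of $H$.
\end{proof}

\begin{lemma}\label{lemma-rank}
The eigenvalues of $\sigma$ on $V$ are $[L:K]$-th roots of unity. For
every $d\in\N'$, the eigenvalue $1$ of $\sigma^d$ on $(\sigma^d-1)V$
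has algebraic multiplicity $t(A(d))$.
\end{lemma}
\begin{proof}
Put $e=[L:K]$. The element $\sigma^e$ lifts to $\Gal(K^s/L)$.
Therefore $\sigma^e=1$ on $V_{\tor}$, and $(\sigma^e-1)^2=0$ on
$V_{\ab}$ by \eqref{sss-sga}(a). This proves the first assertion.

Put $\tau=\sigma^d$. For a term $W$ of \eqref{eq-tate}, let
$\delta(W)$ be the algebraic multiplicity of the eigenvalue $1$ of
$\tau$ on $(\tau-1)W\cong W/W^\tau$. Since $\tau$ is semi-simple on
$V_{\tor}$, we have $\delta(V_{\tor})=0$. On $V_{\ab}$ its Jordan
blocks have size at most two, so
$$\delta(V_{\ab})=\dim\bigl(V_{\ab}^\tau\cap(\tau-1)V_{\ab}\bigr)
=t(A(d)).$$
The second equality is \eqref{sss-sga}(b): the invariants and the
coinvariants of $\Gal(K^s/K(d))$ on $V_\ell A$ are $V_{\ab}^\tau$ and
$V_{\ab}/(\tau-1)V_{\ab}$.

It remains to show that $V^\tau\to V_{\ab}^\tau$ is surjective, for
then $\delta$ is additive on \eqref{eq-tate}. Let $K'=L\cdot K(d)$,
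with valuation ring $R'$, and take $R'$-points in the sequence
\eqref{sss-split} for $G\times_KK'$. The first term is
$\ell$-divisible, so the sequence stays exact on Tate modules. The
component groups are finitely generated and contribute nothing to Tate
modules. Hence $V_\ell G\to V_\ell A$ is surjective on
$\Gal(K^s/K')$-invariants. Averaging over $\Gal(K'/K(d))$ finishes the
proof.
\end{proof}

\begin{prop}\label{prop-ell}
Let $N$ be a positive multiple of $[L:K]$, let $d\in\N'$, and put
$a=\gcd(d,N)$. Then:
\begin{enumerate}
\item $t(A(d))=t(A(a))$;
\item for every $\ell$, the ratio
$|\Phi(G(d))_\ell|/|\Phi(G(a))_\ell|$ is the $\ell$-part of
$(d/a)^{t(A(a))}$;
\item the morphism $S(a)\to S(d)$ is an isomorphism.
\end{enumerate}
\end{prop}
\begin{proof}
Put $m=d/a$, $\tau=\sigma^a$ and $\nu=1+\tau+\cdots+\tau^{m-1}$, so
that $\sigma^d-1=\nu(\tau-1)$. Every eigenvalue $\zeta$ of $\tau$ on
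$V$ has order dividing $N/a$, hence prime to $m$. If $\zeta=1$, the
corresponding eigenvalue of $\nu$ is $m$. Otherwise it is
$(\zeta^m-1)/(\zeta-1)$, which is a unit in $\Z[\zeta]$ because
$\zeta$ is a power of $\zeta^m$. In particular, $\nu$ is invertible on
$V$. So $\sigma^d-1$ and $\tau-1$ have the same kernel and the same
generalized kernel, and (1) follows from Lemma \ref{lemma-rank}.

Put $M'=(\tau-1)M$. By Lemma \ref{lemma-rank}, the determinant of
$\nu$ on $M'$ is $m^{t(A(a))}$ times an $\ell$-adic unit. Thus the
first term of the exact sequence
$$0\to M'/\nu M'\to M/(\sigma^d-1)M\to M/(\tau-1)M\to0$$
is finite, of order the $\ell$-part of $m^{t(A(a))}$. The sequence
therefore remains exact on torsion subgroups, and (2) follows from
Lemma \ref{lemma-torsion}.

Since $V^{\sigma^d}=V^\tau$, the same lemma shows that $S(a)\to S(d)$
is bijective on $\ell$-primary torsion, for every $\ell\neq p$. Its
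kernel is killed by $m$ (Proposition \ref{prop-trace}), so it is
finite \'etale of order prime to $p$, and must be trivial. Its
cokernel is then a semi-abelian variety without $\ell$-torsion, and is
trivial too.
\end{proof}

\subsection{The $p$-part}
\sss Consider the following condition on a positive integer $N$. It is
inherited by the multiples of $N$.
\begin{equation}\tag{C1}\label{C1}
\text{$\sigma^N$ acts trivially on $\Phi(G(d))_p$ for every $d\in\N'$.}
\end{equation}

\begin{prop}\label{prop-C1}
If $G$ is a Jacobian or is tamely ramified, then some $N$ satisfies
\eqref{C1}.
\end{prop}
\begin{proof}
\emph{Case 1: $G$ is a Jacobian.} We use the notation of
\eqref{sss-model}. Let $N$ be a common multiple of the $N_i$, and put
$\tau=\sigma^N$. Represent $x\in G(K(d))$ by a divisor on $C(d)$, and
let $D$ be its closure in $\cC_d$. By Lemma \ref{lemma-curves}, the
divisor $d^2D$ is Cartier, and $\tau$ induces a $k$-automorphism of
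each component of $(\cC_d)_k$. Hence $\tau(d^2D)-d^2D$ has degree zero
on each of these components. By the projection formula, its pullback
to $\cX$ has degree zero on each component of $\cX_k$. So
$d^2(\tau x-x)$ lies in $\cG(d)^o(R(d))$, by \eqref{sss-raynaud}(b).
Thus $d^2(\tau-1)$ kills $\Phi(G(d))$, and $\tau-1$ kills
$\Phi(G(d))_p$.

\smallskip
\emph{Case 2: $G$ is tamely ramified.} Take $L=K(e)$ and $N=e$, and
put $\tau=\sigma^e$. By Proposition \ref{prop-trace}(1) we may replace
$d$ by a multiple, and assume that $e$ divides $d$. By
\eqref{sss-split}, the sequence
$$\Phi(G_{\tor}(d))\to\Phi(G(d))\to\Phi(A(d))$$
is exact. The first term is a power of the value group of $K(d)$, and
$\tau$ acts trivially on it. The identity component of the N\'eron
model of $A(d)$ is obtained by base change from $R(e)$, so $\tau$ acts
trivially on its special fiber. By \eqref{sss-sga}(c), it acts
trivially on $\Phi(A(d))$. Hence $(\tau-1)^2=0$ on $\Phi(G(d))$, which
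gives $d(\tau-1)=\tau^d-1=0$. Again $\tau-1$ kills $\Phi(G(d))_p$.
\end{proof}

\begin{cor}\label{cor-class}
Let $N$ be a multiple of $[L:K]$ that satisfies \eqref{C1}. For
$d\in\N'$ and $a=\gcd(d,N)$, we have
$$[\cG^{\qc}(d)_k]=(d/a)^{t(A(a))}\,[\cG^{\qc}(a)_k].$$
\end{cor}
\begin{proof}
Both $\sigma^d$ and $\sigma^N$ act trivially on $\Phi(G(d))_p$, hence
so does $\sigma^a$. Proposition \ref{prop-trace}(1) gives
$\Phi(G(a))_p\cong\Phi(G(d))_p$. Now apply Proposition \ref{prop-ell}
and \eqref{eq-class}.
\end{proof}

\section{The order function and the tame base change conductor}
\label{sec-order}
In this section we write $\ord_G(d)$ as a sum of values of a step
function, and deduce that it is affine on arithmetic progressions.

\subsection{Basic definitions}
\sss The \emph{order function} of $G$ is
$$\ord_G(d)=\length_{R(d)}
\bigl(\Lie\cG(d)\,/\,(\Lie\cG\otimes_RR(d))\bigr),$$
and the \emph{tame base change conductor} is
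\begin{equation}\label{eq-ctame}
c_{\tame}(G)=\lim_{d\in\N',\ d\to\infty}\ord_G(d)/d.
\end{equation}
Equivalently, $c_{\tame}(G)$ is the sum, with multiplicities, of the
jumps of Edixhoven's decreasing filtration $\cF^x\cG_k$. Indeed, that
sum is $\int_0^1\dim\cF^x\cG_k\,dx$, while
$\ord_G(d)=\sum_{i=1}^{d-1}\dim\cF^{i/d}\cG_k$ for every $G$
(\cite[\S5]{Ed92}, \cite[\S4]{HN11}). We use only \eqref{eq-ctame}.

\sss For $x=i/d$ with $d\in\N'$ and $0\leq i<d$, we set
$$\Lambda_x=\{v\in\Lie G\mid\pi^xv\in\Lie\cG(d)\}.$$
By Proposition \ref{prop-trace}(3), this $R$-module depends only on
$x$, and $\Lambda_0=\Lie\cG$. The eigenspaces of $\sigma$ on
$\Lie G(d)$ are the $K$-subspaces $\pi^{i/d}\Lie G$. The projectors
onto them lie in $R[\sigma]$, so they preserve $\Lie\cG(d)$. Therefore
\begin{equation}\label{eq-eigen}
\Lie\cG(d)=\bigoplus_{i=0}^{d-1}\pi^{i/d}\Lambda_{i/d},\qquad
\ord_G(d)=\sum_{i=0}^{d-1}\length_R(\Lambda_{i/d}/\Lambda_0).
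\end{equation}
For the second formula, note that
$\Lie\cG\otimes_RR(d)=\bigoplus_i\pi^{i/d}\Lambda_0$, and that lengths
over $R$ and over $R(d)$ agree.

\subsection{Behaviour of the order function}
\sss Our second condition on a positive integer $N$ is also inherited
by multiples.
\begin{equation}\tag{C2}\label{C2}
\text{$\Lambda_x$ depends only on $\lfloor Nx\rfloor$.}
\end{equation}

\begin{prop}\label{prop-C2}
If $G$ is a Jacobian or is tamely ramified, then some $N$ satisfies
\eqref{C2}.
\end{prop}
\begin{proof}
\emph{Case 1: $G$ is a Jacobian.} We use the notation of
\eqref{sss-model}. For $\varphi\in F^\times$, the function
$\pi^{i/d}\varphi$ is integral over an open subset of $\cC$ exactly
when $\pi^i\varphi^d$ is regular there. This means that
$\mathrm{div}(\varphi)+\frac id\cC_k\geq0$ on that subset. So the
eigensheaf decomposition of the direct image of $\cO_{\cC_d}$ on $\cC$
is
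$$\bigoplus_{i=0}^{d-1}\pi^{i/d}\,
\cO_{\cC}\bigl(\lfloor\tfrac id\cC_k\rfloor\bigr),\qquad
\text{where }\lfloor x\cC_k\rfloor=\sum_j\lfloor xN_j\rfloor E_j.$$
The first cohomology group of this sheaf is $\Lie\cG(d)$, by Lemma
\ref{lemma-curves}(3) and \eqref{sss-raynaud}(a). Comparing with
\eqref{eq-eigen}, we see that $\Lambda_x$ is the image of the
restriction map
$$H^1\bigl(\cC,\cO_{\cC}(\lfloor x\cC_k\rfloor)\bigr)\to H^1(C,\cO_C).$$
Thus any common multiple of the $N_j$ satisfies \eqref{C2}.

\smallskip
\emph{Case 2: $G$ is tamely ramified.} Take $L=K(e)$. For every
$d\in\N'$, \eqref{sss-L} gives
$$\Lie\cG(de)=\Lie\cG(e)\otimes_{R(e)}R(de)
=\bigoplus_{j=0}^{e-1}\bigoplus_{i=0}^{d-1}
\pi^{j/e+i/(de)}\Lambda_{j/e}.$$
Comparing with \eqref{eq-eigen}, we find
$\Lambda_x=\Lambda_{\lfloor ex\rfloor/e}$. So $N=e$ satisfies
\eqref{C2}.
\end{proof}

\begin{cor}\label{cor-order}
Let $N$ be a multiple of $p$ that satisfies \eqref{C2}. Then
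$Nc_{\tame}(G)$ is a non-negative integer, and for all $d\in\N'$,
$$\ord_G(d+N)=\ord_G(d)+Nc_{\tame}(G).$$
\end{cor}
\begin{proof}
For $0\leq j<N$, let $\lambda_j$ be the length of
$\Lambda_x/\Lambda_0$ when $\lfloor Nx\rfloor=j$. Counting the
fractions $i/d$ with $j/N\leq i/d<(j+1)/N$, we get from
\eqref{eq-eigen} that
$$\ord_G(d)=\sum_{j=0}^{N-1}\lambda_j
\bigl(\lceil d(j+1)/N\rceil-\lceil dj/N\rceil\bigr).$$
Replacing $d$ by $d+N$ increases each bracket by one, and hence
increases $\ord_G(d)$ by $\sum_j\lambda_j$. By \eqref{eq-ctame}, this
sum equals $Nc_{\tame}(G)$.
\end{proof}

\section{Motivic zeta functions}\label{sec-zeta}
We now sum the series $Z_G(T)$, using Corollaries \ref{cor-class} and
\ref{cor-order}.

\subsection{Rationality and poles}
\sss\label{sss-poles} Consider a series
$Z=Q(T)/(1-\LL^mT^n)^r$ with $Q\in K_0(\Var_k)[T]$. Its \emph{degree}
is $\deg Q-nr$, computed after inverting $\LL$. The only possible pole
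of $Z(\LL^{-s})$ is $s=m/n$, and its order is at most $r$. Because
$K_0(\Var_k)$ has zero divisors, one proves that the order equals $r$
by showing that it does so after specializing the coefficients.

We use the Poincar\'e polynomial, the ring morphism
$K_0(\Var_k)\to\Z[v]$ that sends a smooth proper variety with
$\ell$-adic Betti numbers $b_i$ to $\sum_i(-1)^ib_iv^i$
\cite[Appendix]{Ni11}. Let $\mu:K_0(\Var_k)\to\Z$ be its value at
$v=2$. Then $\mu$ sends $\LL$ to $4$, the class of $\mathbb{G}_m$ to
$3$, and the class of any abelian variety to $1$. The variety $S(d)$
is a Zariski locally trivial torsor under a torus over an abelian
variety. So \eqref{eq-class} shows that $\mu([\cG^{\qc}(d)_k])>0$ for
all $d$.

\begin{theorem}[Halle--Nicaise \cite{HN16}]\label{thm-main}
Suppose that $G$ is a tamely ramified semi-abelian $K$-variety, or the
Jacobian of a smooth, projective, geometrically connected $K$-curve of
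index one.
\begin{enumerate}
\item The series $Z_G(T)$ lies in the subring
$$K_0(\Var_k)\left[T,\frac1{1-\LL^mT^n}\right]
_{(m,n)\in\Z\times\Z_{>0},\ m/n=c_{\tame}(G)}$$
of $K_0(\Var_k)[[T]]$. In particular, it is rational.
\item The only pole of $Z_G(\LL^{-s})$ is $s=c_{\tame}(G)$, and its
order is $t_{\tame}(G_{\ab})+1$.
\item If $p=1$ and $G$ has potential good reduction, then $Z_G(T)$ has
degree zero. Otherwise its degree is negative.
\end{enumerate}
\end{theorem}
\begin{proof}
By Propositions \ref{prop-C1} and \ref{prop-C2}, some multiple $N$ of
$p\,[L:K]$ satisfies \eqref{C1} and \eqref{C2}. This is the only use
of the hypothesis on $G$. Put $c=c_{\tame}(G)$ and $Y=\LL^{Nc}T^N$.

The set $\N'$ is the disjoint union of the progressions
$\{\alpha+qN\mid q\geq0\}$, where $\alpha$ runs through
$\N'\cap\{1,\ldots,N\}$. For such an $\alpha$, with
$a=\gcd(\alpha,N)$, we set
$$t_\alpha=t(A(a)),\qquad
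f_\alpha(q)=\Bigl(\frac{\alpha+qN}a\Bigr)^{t_\alpha}\in\Z[q],\qquad
\kappa_\alpha=[\cG^{\qc}(a)_k]\,\LL^{\ord_G(\alpha)}.$$
Then $\mu(\kappa_\alpha)>0$, and $\max_\alpha t_\alpha=t_{\tame}(A)$
by Proposition \ref{prop-ell}(1). Corollaries \ref{cor-class} and
\ref{cor-order} give
$$Z_G(T)=\sum_\alpha\kappa_\alpha T^\alpha\sum_{q\geq0}f_\alpha(q)Y^q.$$
The polynomials $\binom{q+j}j$, $j\geq0$, form a $\Z$-basis of the
integer-valued polynomials in $q$. Write
$f_\alpha(q)=\sum_{j=0}^{t_\alpha}b_{\alpha,j}\binom{q+j}j$ with
$b_{\alpha,j}\in\Z$. Then $b_{\alpha,t_\alpha}>0$ and
$b_{\alpha,0}=f_\alpha(-1)$, and
\begin{equation}\label{eq-zeta}
Z_G(T)=\sum_\alpha\sum_{j=0}^{t_\alpha}
\frac{b_{\alpha,j}\,\kappa_\alpha\,T^\alpha}{(1-Y)^{j+1}}.
\end{equation}
This proves (1). It also shows that $s=c$ is the only possible pole,
of order at most $t_{\tame}(A)+1$.

Apply $\mu$ to \eqref{eq-zeta}. The polynomial $1-4^{Nc}T^N$ has a
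simple zero at $T=4^{-c}$. At that point, all the terms with
$j=t_{\tame}(A)$ have positive numerators, so they cannot cancel. The
specialized function therefore has a pole of order exactly
$t_{\tame}(A)+1$, which proves (2).

The term $(\alpha,j)$ of \eqref{eq-zeta} has degree at most
$\alpha-(j+1)N$. This is negative unless $(\alpha,j)=(N,0)$, and that
term occurs only if $p=1$. In that case $f_N(q)=(q+1)^{t_N}$, so
$b_{N,0}$ equals $1$ if $t_N=0$ and vanishes otherwise. Moreover
$K(N)$ then contains $L$, so $t_N=0$ means that $G$ has potential good
reduction. Since $\mu(\kappa_N)\neq0$, we obtain (3).
\end{proof}

\subsection{Prym varieties}
The two conditions pass to direct factors up to isogeny of degree
prime to $p$, which gives a little more than Theorem \ref{thm-main}.

\begin{cor}\label{cor-factor}
Let $G$ be as in Theorem \ref{thm-main}. Let $H$ be a semi-abelian
$K$-variety admitting homomorphisms $H\to G\to H$ whose composite is
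multiplication by an element of $\N'$. Then the conclusions of Theorem
\ref{thm-main} hold for $H$.
\end{cor}
\begin{proof}
By functoriality of N\'eron models, $\Phi(H(d))_p$ embeds
equivariantly in $\Phi(G(d))_p$, and the lattice $\Lambda_x$ of $H$ is
the inverse image of that of $G$. So $H$ inherits \eqref{C1} and
\eqref{C2}.
\end{proof}

\sss Suppose that $p\neq2$, and let $\theta$ be an involution of a
curve $C$ of index one, with Jacobian $G$. The Prym variety
$H=(1-\theta)G$ is a subvariety of $G$ on which $1-\theta$ acts as
multiplication by $2$. Corollary \ref{cor-factor} applies to it,
without the hypothesis of potential multiplicative reduction made in
\cite{HN16}.

\begin{thebibliography}{KMW23}

\bibitem[BLR90]{BLR90}
S.~Bosch, W.~L\"utkebohmert and M.~Raynaud.
\emph{N\'eron models.} Ergeb. Math. Grenzgeb. (3) 21, Springer, 1990.

\bibitem[Ed92]{Ed92}
B.~Edixhoven. N\'eron models and tame ramification.
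\emph{Compos. Math.}, 81:291--306, 1992.

\bibitem[Ed95]{Ed95}
B.~Edixhoven. On the prime-to-$p$ part of the groups of connected
components of N\'eron models. \emph{Compos. Math.}, 97:29--49, 1995.

\bibitem[ELL96]{ELL96}
B.~Edixhoven, Q.~Liu and D.~Lorenzini. The $p$-part of the group of
components of a N\'eron model. \emph{J. Algebraic Geom.},
5:801--813, 1996.

\bibitem[EHN15]{EHN15}
D.~Eriksson, L.H.~Halle and J.~Nicaise. A logarithmic interpretation
of Edixhoven's jumps for Jacobians. \emph{Adv. Math.},
279:532--574, 2015.

\bibitem[EHN24]{EHN24}
D.~Eriksson, L.H.~Halle and J.~Nicaise. Base change conductors through
intersection theory and quotient singularities. arXiv:2410.15370.

\bibitem[EV92]{EV92}
H.~Esnault and E.~Viehweg. \emph{Lectures on vanishing theorems.}
DMV Seminar 20, Birkh\"auser, 1992.

\bibitem[Ha10]{Ha10}
L.H.~Halle. Galois actions on N\'eron models of Jacobians.
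\emph{Ann. Inst. Fourier}, 60:853--903, 2010.

\bibitem[HN10]{HN10}
L.H.~Halle and J.~Nicaise. The N\'eron component series of an abelian
variety. \emph{Math. Ann.}, 348:749--778, 2010.

\bibitem[HN11]{HN11}
L.H.~Halle and J.~Nicaise. Motivic zeta functions of abelian
varieties, and the monodromy conjecture. \emph{Adv. Math.},
227:610--653, 2011.

\bibitem[HN16]{HN16}
L.H.~Halle and J.~Nicaise. \emph{N\'eron models and base change.}
Lecture Notes in Math. 2156, Springer, 2016. We refer to the version
arXiv:1209.5556 of 2012, where the main result is Theorem 3.1.2 of
Chapter 7.

\bibitem[KMW23]{KMW23}
E.~Kaya, M.~Maex and A.~Waeterschoot. Jumps of Jacobians via
orthogonal canonical forms. arXiv:2308.10241.

\bibitem[Lip69]{Lip69}
J.~Lipman. Rational singularities, with applications to algebraic
surfaces and unique factorization. \emph{Publ. Math. IH\'ES},
36:195--279, 1969.

\bibitem[Liu02]{Liu02}
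Q.~Liu. \emph{Algebraic geometry and arithmetic curves.}
Oxford University Press, 2002.

\bibitem[Ni11]{Ni11}
J.~Nicaise. A trace formula for varieties over a discretely valued
field. \emph{J. Reine Angew. Math.}, 650:193--238, 2011.

\bibitem[Ov17]{Ov17}
O.~Overkamp. Jumps and motivic invariants of semiabelian Jacobians.
arXiv:1710.06663.

\bibitem[OV26]{OV26}
O.~Overkamp and I.~Vanni. Unirational algebraic groups and tame
ramification. arXiv:2604.18436.

\bibitem[SGA7]{SGA7}
A.~Grothendieck. \emph{Groupes de monodromie en g\'eom\'etrie
alg\'ebrique I} (SGA 7 I). Lecture Notes in Math. 288, Springer, 1972.

\end{thebibliography}
\end{document}
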